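\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
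\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}
\newcommand{\mmatrix}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Exponential dichotomy for quasi-periodic Hamiltonian systems]{Exponential dichotomy for quasi-periodic Hamiltonian systems and Cantor spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider continuous quasi-periodic linear Hamiltonian systems in $\Rbb^{2n}$ with a fixed vector of $d\geq2$ independent frequencies. We prove that the systems with an exponential dichotomy are dense if and only if $n\leq2$ or $d\leq4$. Equivalently, these are exactly the cases in which the rotation number is locally constant on a dense set. The only obstacle to density is a bundle of exponentially decaying solutions which lies in no Lagrangian bundle. The same threshold governs Schr\"odinger operators with $n\times n$ quasi-periodic potentials. For $n\leq2$ or $d\leq4$ the spectrum is generically a Cantor set. For $n\geq3$ and $d\geq5$ it contains an interval for an open and dense set of potentials. We also treat symplectic difference systems and discrete Schr\"odinger operators on a strip. The results extend the scalar theorem of Avila, Bochi, and Damanik (2009) as far as it is true. The proofs use the generic splitting of Bochi and Viana (2005) and adapt a method of Bochi (2015) to Lagrangian bundles.
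\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Fix integers $n\geq1$ and $d\geq2$ and a vector $\alpha\in\Rbb^d$ with rationally independent components. For a point $\om$ of the torus $\Tbb^d=\Rbb^d/\Zbb^d$ we write $\om_t:=\om+t\alpha$. This paper concerns the quasi-periodic linear Hamiltonian systems
\begin{equation}\label{H}
 y'=\cJ\,\cH(\om_t)\,y,\quad t\in\Rbb,\qquad \cJ=\mmatrix{0&I\\-I&0},\tag{H}
\end{equation}
where $\cH:\Tbb^d\to\Rbb^{2n\times2n}$ is continuous and symmetric. Coefficients are compared in the supremum norm, and $\alpha$ is never varied.

Every conjoined basis $Y$ of \eqref{H} is a Lagrangian path. Elyseeva, \v{S}epitka, and \v{S}imon Hilscher \cite{ESS} assign to such a path its oscillation number $\cN(Y,[a,b])$ and identify it with a Maslov index. They name the rotation number of a family of systems as a direction for their theory. By \cite[Corollary~3.15]{ESS}, the quantity $\pi\cN$ differs from the change of a Yakubovich argument by a bounded amount. Hence the {\em rotation number\/} of \eqref{H}, see \cite[Chapter~2]{JONNF}, is the mean oscillation number
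\begin{equation}\label{E:rho}
 \rho(\cH)=\lim_{t\to\infty}\frac{\pi}{t}\,\cN(Y,[0,t]),
\end{equation}
which depends neither on $Y$ nor on $\om$. The function $\rho$ is locally constant exactly at the systems with an exponential dichotomy, and these systems correspond to the spectral gaps of the associated operators \cite{JM,J86,JN}. A basic question is therefore whether every system can be approximated by systems with an exponential dichotomy.

For $n=1$ the answer is positive. It was obtained for generic frequencies by Fabbri and Johnson \cite{FJ}, see also \cite{FJP}. For all frequencies it was obtained by Avila, Bochi, and Damanik \cite{ABD}, who worked with difference equations and deduced that a generic scalar potential has Cantor spectrum. In higher dimension, Bochi and Viana \cite{BV} proved that the Oseledets splitting of a generic system is dominated or trivial, but their result allows zero Lyapunov exponents. Bochi \cite{B15} showed that, for general linear cocycles in dimension at least three over a minimal diffeomorphism, approximation by cocycles with some dominated splitting depends only on the homotopy class. Homotopy classes without domination were constructed in \cite{DK}. An exponential dichotomy of \eqref{H} is a splitting into two Lagrangian bundles, and we know of no earlier answer to the question for $n\geq2$.

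The purpose of this paper is to answer it for all $n$, $d$, and $\alpha$. We prove (Theorem~\ref{T:density}) that
\begin{equation}\label{E:main}
 \text{exponential dichotomy is dense}\quad\Longleftrightarrow\quad n\leq2\ \text{ or }\ d\leq4.
\end{equation}
More precisely (Theorem~\ref{T:alternative}), on an open and dense set either \eqref{H} has an exponential dichotomy, or it has a bundle of exponentially decaying solutions which lies in no Lagrangian bundle. Such bundles first appear for $n=3$ and $d=5$, where they come from a map $\Tbb^5\to S^5$ of degree one. All the systems \eqref{H} form one vector space, so this obstacle is not a homotopy invariant of the system.

The main application concerns the operators
\begin{equation}\label{E:L}
 L_{V,\om}=-\frac{d^2}{dt^2}+V(\om_t)\quad\text{in }L^2(\Rbb,\Cbb^n),
\end{equation}
with a continuous real symmetric $n\times n$ potential $V$. We show (Theorem~\ref{T:spectrum}) that the spectrum is generically a Cantor set when $n\leq2$ or $d\leq4$. In all other cases it contains an interval for an open and dense set of potentials. Intervals are known to occur for scalar discrete operators with large analytic potentials \cite{GSV}, but by \cite{ABD} they are destroyed by arbitrarily small continuous perturbations. The intervals found here survive all small continuous perturbations. For difference equations the threshold lies between three and four frequencies (Corollary~\ref{C:discrete} and Theorem~\ref{T:strip}).

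The closest earlier work is \cite{B15}, and our perturbation follows its scheme. One applies \cite{BV}, makes the central part isometric as in \cite{BN}, and finds an invariant section by means of homotopies of bounded width \cite{CS}. The result on invariant sections in \cite{B15} requires a fiber with finite fundamental group, which excludes the Lagrangian Grassmannian. We deal with this by first making the mean Maslov index small. The passage from general systems to potentials is modelled on \cite{ABD}. The new results are the symplectic alternative, the threshold \eqref{E:main}, and the spectral theorems for $n\geq2$.

Section~\ref{S:Prelim} collects the definitions and the known results which we need. In Section~\ref{S:Isotropic} we make a prescribed isotropic bundle invariant and contracting by a small perturbation. In Section~\ref{S:Density} we solve the topological problem and prove \eqref{E:main}. Section~\ref{S:Spectrum} contains the spectral theorems, and Section~\ref{S:Conclude} some closing comments.

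\section{Exponential dichotomy and rotation number}\label{S:Prelim}
This section fixes the notation and states the results quoted from the literature. Let $\fg$ be the Lie algebra of the real symplectic group $\Sp(2n)$, and put $\cA:=C(\Tbb^d,\fg)$. We identify system \eqref{H} with $A=\cJ\cH\in\cA$. The fundamental matrix of $y'=A(\om_t)y$ which equals $I$ at $t=0$ is denoted by $\Phi_A(t,\om)$. All subbundles, sections, and bundle automorphisms are continuous, and automorphisms cover the identity of the base.

\begin{Definition}[Exponential dichotomy]
A continuous function $A:\Tbb^d\to\Rbb^{2n\times2n}$ has an {\em exponential dichotomy\/} if $\Tbb^d\times\Rbb^{2n}=E^s\oplus E^u$ with invariant subbundles such that, for some $C,c>0$,
\begin{equation}\label{E:ED}
 \big\|\Phi_A(t,\om)|_{E^s}\big\|\leq Ce^{-ct},\quad
 \big\|\Phi_A(-t,\om)|_{E^u}\big\|\leq Ce^{-ct},\quad t\geq0,\ \om\in\Tbb^d.
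\end{equation}
We call $E^s$ the {\em stable bundle}. The set of all $A\in\cA$ with an exponential dichotomy is denoted by $\cD$.
\end{Definition}

By the roughness theorem, exponential dichotomy is an open property and the stable bundle depends continuously on $A$, see \cite{Coppel} and \cite[Chapter~1]{JONNF}. For $A\in\cD$ both $E^s$ and $E^u$ are isotropic, because the symplectic product of two solutions is constant. Hence both are Lagrangian. We will use the following facts from \cite{JN} and \cite[Chapters~2--3]{JONNF} only in Corollary~\ref{C:rotation}.

\begin{Proposition}[Rotation number]\label{P:rotation}
The rotation number \eqref{E:rho} is nondecreasing in $\cH$. The function $\la\mapsto\rho(\cH+\la I)$ is constant on an open interval if and only if $\cJ(\cH+\la I)\in\cD$ for all $\la$ in this interval.
\end{Proposition}

A symplectic space with a compatible metric is a Hermitian space. The following observation is used several times.

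\begin{Remark}\label{R:orbit}
In a Hermitian space, the real orthogonal projectors onto the isotropic subspaces of a given dimension form one compact orbit of the unitary group. For such a projector $P$, let $\mathfrak m_P$ be the orthogonal complement of the Lie algebra of its stabilizer. Then $\xi\mapsto e^{\xi}Pe^{-\xi}$ maps a ball in $\mathfrak m_P$ diffeomorphically onto a neighborhood of $P$ in the orbit. This construction is smooth in $P$ and commutes with unitary maps. Consequently, two sufficiently close isotropic subbundles of a Hermitian bundle are related by a unitary automorphism.
\end{Remark}

\begin{Definition}[Obstructed system]
An isotropic subbundle of $\Tbb^d\times\Rbb^{2n}$ is {\em extendable\/} if it is contained in a Lagrangian subbundle. A system $A\in\cA$ is {\em obstructed\/} if for some $\gamma>0$ the function $A+\gamma I$ has an exponential dichotomy whose stable bundle is not extendable. The set of obstructed systems is denoted by $\cO$.
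\end{Definition}

The solutions of $A$ which start in the stable bundle of $A+\gamma I$ tend to zero, so this bundle is indeed isotropic. We call $A,\tilde A\in\cA$ {\em conjugate\/} if $\Phi_{\tilde A}(t,\om)\,g(\om)=g(\om_t)\,\Phi_A(t,\om)$ for a continuous $g:\Tbb^d\to\Sp(2n)$.

\begin{Lemma}\label{L:open}
The sets $\cD$ and $\cO$ are open, disjoint, and invariant under conjugacy.
\end{Lemma}
\begin{proof}
Symplectic automorphisms preserve extendability. This gives the invariance. Together with the roughness theorem and Remark~\ref{R:orbit} it also gives the openness. If $A\in\cD$, then all solutions tending to zero at $+\infty$ lie in the Lagrangian bundle $E^s$. Hence $A\notin\cO$.
\end{proof}

For a primitive vector $q\in\Zbb^d$ with $q\cdot\alpha>0$, the subtorus $\Sigma:=\{\om:\ q\cdot\om=0\bmod1\}\cong\Tbb^{d-1}$ is a {\em cross-section\/} with return time $\tau=1/(q\cdot\alpha)$. The map $(\sigma,t)\mapsto\sigma_t$ is a bijection of $\Sigma\times[0,\tau)$ onto $\Tbb^d$, and $\sigma\mapsto\sigma_\tau$ is a minimal translation of $\Sigma$. Since $d\geq2$, the set $\{q\cdot\alpha:\ q\in\Zbb^d\}$ is dense in $\Rbb$. Therefore {\em there are cross-sections with arbitrarily large return time}. A continuous function on $\Sigma\times[0,\tau]$ which vanishes for $t=0$ and $t=\tau$ defines a continuous function on $\Tbb^d$. We call $M_A(\sigma):=\Phi_A(\tau,\sigma)$ the {\em return matrix\/} of $A$.

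Throughout the paper $\chi(s):=\max\{0,\,2-|4s-2|\}$. This function is positive exactly on $(0,1)$, it is bounded by $2$, and its integral is $1$. We will often use that for $A,B\in\cA$
\begin{equation}\label{E:var}
 \Phi_{A+B}=\Phi_A\,u_t,\quad\text{where}\quad u_t'=\Phi_A^{-1}B(\om_t)\,\Phi_A\,u_t,\quad u_0=I.
\end{equation}

\begin{Lemma}\label{L:return}
The map $A\mapsto M_A$ from $\cA$ to $C(\Sigma,\Sp(2n))$ is continuous and open. Two systems with the same return matrix are conjugate by
\begin{equation}\label{E:conj}
 g(\sigma_t):=\Phi_{\tilde A}(t,\sigma)\,\Phi_A(t,\sigma)^{-1},\quad 0\leq t\leq\tau.
\end{equation}
\end{Lemma}
\begin{proof}
Continuity is clear. A function close to $M_A$ has the form $M_Ae^{\xi}$ with small $\xi\in C(\Sigma,\fg)$. By \eqref{E:var} it is the return matrix of $A+B$, where
\[
 B(\sigma_t):=\tau^{-1}\chi(t/\tau)\,\Phi_A(t,\sigma)\,\xi(\sigma)\,\Phi_A(t,\sigma)^{-1}
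\]
is small. If $M_A=M_{\tilde A}$, then \eqref{E:conj} equals $I$ for $t=0$ and $t=\tau$. So it is continuous on $\Tbb^d$, and it conjugates the two systems.
\end{proof}

We say that $A$ is {\em subexponential\/} on an invariant subbundle $E$ if for each $\delta>0$ there is $C_\delta$ such that $\|\Phi_A(t,\om)|_E\|\leq C_\delta e^{\delta|t|}$ for all $t\in\Rbb$ and $\om\in\Tbb^d$.

\begin{Proposition}[Generic splitting]\label{P:BV}
For a dense set of $A\in\cA$ there is an invariant splitting $E^s\oplus E^c\oplus E^u$, possibly with zero summands, such that \eqref{E:ED} holds and $A$ is subexponential on $E^c$.
\end{Proposition}
\begin{proof}
Fix a cross-section $\Sigma$ with its Haar measure. We apply the theorem of Bochi and Viana \cite[Theorem~5 and Corollary~1]{BV}, which covers the group $\Sp(2n)$. It states that for a residual set of $M\in C(\Sigma,\Sp(2n))$ either all Lyapunov exponents are equal, or the Oseledets splitting agrees almost everywhere with a dominated, hence continuous, invariant splitting over $\Sigma$. By Lemma~\ref{L:return}, the systems $A$ for which $M_A$ has this property are dense.

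Collect the summands according to the signs of their exponents, and extend the three bundles to $\Tbb^d$ by $\Phi_A$. Over a uniquely ergodic base, the exponential growth rate of $\sup_\om\|\Phi_A(t,\om)|_E\|$ on a continuous invariant bundle $E$ is the largest Lyapunov exponent on $E$, see \cite{Furman}. Applying this in both time directions gives the estimates.
\end{proof}

\section{Isotropic bundles and unitary flows}\label{S:Isotropic}
The aim of this section is Theorem~\ref{T:perturb}, which produces both exponential dichotomies and obstructed systems. We begin with a version of the Calder--Siegel theorem \cite{CS} for the special unitary automorphisms of a bundle, compare \cite{B15}. What matters is that the number $\nu$ depends neither on the bundle nor on the given path.

\begin{Proposition}[Products of boundedly many exponentials]\label{P:length}
For all $m,r\geq1$ there is an integer $\nu=\nu(m,r)$ with the following property. Let $E$ be a Hermitian bundle of complex rank $r$ over a compact polyhedron $\Sigma$ of dimension at most $m$. Let $u_t(\sigma)\in\SU(E_\sigma)$ be continuous in $(t,\sigma)\in[0,1]\times\Sigma$, with $u_0=I$. Then
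\[
 u_1=e^{\xi_\nu}\cdots e^{\xi_1},\qquad\|\xi_k\|\leq2,
\]
for some sections $\xi_k$ of the bundle $\mathfrak u(E)$ of skew-Hermitian endomorphisms.
\end{Proposition}
\begin{proof}
Let $\Omega$ be the space of continuous loops in $\SU(r)$ based at $I$. By Bott's theorem \cite[Theorems~17.1 and~21.7]{Milnor}, $\Omega$ is homotopy equivalent to a CW complex $X$ with finitely many cells in each dimension. Choose maps $\phi:\Omega\to X$ and $\psi:X\to\Omega$ and a homotopy $h$ from the identity to $\psi\phi$. We first prove the following claim.

\smallskip
{\em For each compact $K\subseteq\Omega$ and each $j\geq0$ there is a compact $K'\subseteq\Omega$ such that every map $f:D^j\to\Omega$ with $f(\partial D^j)\subseteq K$ is homotopic, relative to $\partial D^j$, to a map into $K'$.}
\smallskip

Let $X_1$ be a finite subcomplex containing $\phi(K)$ and the $j$-skeleton of $X$. The pair $(X,X_1)$ is $j$-connected, so $\phi f$ is homotopic relative to $\partial D^j$ to a map $f_1$ into $X_1$. Hence $f$ is homotopic relative to $\partial D^j$ to the map which follows $h$ on a collar of the boundary and equals $\psi f_1$ on the remaining disc. The claim holds with $K':=\psi(X_1)\cup h(K\times[0,1])$.

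Triangulate $\Sigma$ so finely that over each closed simplex $E$ has a unitary trivialization in which $u_1(\sigma)=e^{\zeta_0}e^{\zeta(\sigma)}$. Here $\zeta_0\in\mathfrak{su}(r)$ is constant with $\|\zeta_0\|\leq2\pi$, and $\zeta(\sigma)\in\mathfrak{su}(r)$ is continuous with $\|\zeta(\sigma)\|\leq1$. Right multiplication by the inverse of the path $e^{t\zeta_0}e^{t\zeta(\sigma)}$ identifies the paths from $I$ to $u_1(\sigma)$ with $\Omega$. This identification and its inverse increase a modulus of continuity $\varpi(s)$ by at most $8s$.

We now deform the family $u$, keeping $u_0$ and $u_1$ fixed. Suppose that over the $(j-1)$-skeleton all the paths $t\mapsto u_t(\sigma)$ have a modulus of continuity $\varpi_{j-1}$ which depends only on $j$ and $r$. For $j=0$ this is vacuous, and we put $\varpi_{-1}:=0$. The set $K$ of loops with modulus $\varpi_{j-1}(s)+8s$ is compact by the Arzel\`a--Ascoli theorem. Apply the claim with this $K$ on every $j$-simplex. Then extend the resulting homotopy to the simplices of higher dimension, one at a time. The compact set $K'$ is equicontinuous, so the new paths over the $j$-skeleton have a modulus $\varpi_j$ which depends only on $j$ and $r$.

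After the step $j=m$, choose $\nu$ with $\varpi_m(1/\nu)\leq1$. The principal logarithms $\xi_k:=\log\big(u_{k/\nu}\,u_{(k-1)/\nu}^{-1}\big)$ have the required properties.
\end{proof}

For the rest of this section, $A\in\cA$ and $E$ is an invariant symplectic subbundle of real rank $2r>0$. A section $B$ of $\mathfrak{sp}(E)$ is regarded as an element of $\cA$ which vanishes on the symplectic complement of $E$. By \eqref{E:var}, the system $A+B$ leaves $E$ invariant and has the same solutions as $A$ in the complement. The next lemma is a continuous time version of a result in \cite{BN}.

\begin{Lemma}[Invariant metric]\label{L:metric}
If $A$ is subexponential on $E$, then there are arbitrarily small sections $B$ of $\mathfrak{sp}(E)$ such that $A+B$ preserves a continuous compatible metric on $E$.
\end{Lemma}
\begin{proof}
Fix a compatible metric $|\cdot|$ on $E$. We write quadratic forms and endomorphisms as matrices in bases which are symplectic and orthonormal for this metric. For $\eps>0$ define
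\[
 Q_\om(v):=\int_{-\infty}^{\infty}e^{-\eps|t|}\,|\Phi_A(t,\om)v|^2\,dt,\quad v\in E_\om.
\]
The form $Q$ is continuous and positive definite. Its pullback $Q^s_\om(v):=Q_{\om_s}(\Phi_A(s,\om)v)$ is given by the same integral with the weight $e^{-\eps|t-s|}$. Thus $Q^s$ is differentiable in $s$, the derivative is continuous in $(s,\om)$, and
\begin{equation}\label{E:Q}
 e^{-\eps|s|}Q\leq Q^s\leq e^{\eps|s|}Q.
\end{equation}

Let $Q^\dagger:=\cJ Q^{-1}\cJ^T$, and let $G:=Q\,\#\,Q^\dagger$ be the geometric mean of the two matrices. The mean is smooth, symmetric, monotone, and homogeneous, and it commutes with congruences and with inversion \cite[Chapter~4]{Bhatia}. Hence $G^\dagger=G$, which says that $G$ is a compatible metric. Moreover, the map $Q\mapsto G$ commutes with symplectic maps. Inequalities \eqref{E:Q} pass to $Q^\dagger$ and then to $G$. Therefore $\dot G:=\frac{d}{ds}G^s|_{s=0}$ is continuous on $\Tbb^d$ and satisfies $-\eps G\leq\dot G\leq\eps G$.

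The equation $BG+GB=-\dot G$ has the unique solution
\[
 B=-\int_0^\infty e^{-sG}\,\dot G\,e^{-sG}\,ds.
\]
It is symmetric, and $\|B\|\leq\eps/2$ because $\int_0^\infty e^{-sG}Ge^{-sG}ds=I/2$. The injective map $B\mapsto BG+GB$ sends the symmetric elements of $\mathfrak{sp}(2r)$ into the tangent space at $G$ of the manifold of compatible metrics. Both spaces have dimension $r(r+1)$, and $\dot G$ lies in the second one. Hence $B\in\mathfrak{sp}(E)$. Along a solution $y$ of $A+B$ in $E$, the derivative of $G(y)$ is $y^T(\dot G+BG+GB)y=0$.
\end{proof}

\begin{Lemma}[Invariant isotropic bundle]\label{L:steer}
Assume that $A$ preserves a continuous compatible metric on $E$, and let $F\subseteq E$ be an isotropic subbundle. Then there are arbitrarily small sections $\eta$ of $\mathfrak u(E)$ such that $A+\eta$ leaves $gF$ invariant for some unitary automorphism $g$ of $E$.
\end{Lemma}
\begin{proof}
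We may replace $F$ by its image under a unitary automorphism at any stage. Let $U:=\Phi_A|_E$, let $P$ be the orthogonal projector onto $F$, and put $P_t(\om):=U(t,\om)^{-1}P(\om_t)\,U(t,\om)$.

{\em Step 1: a possibly large perturbation which preserves $F$.} For small $s>0$ the average $s^{-1}\int_0^sP_t\,dt$ is uniformly close to $P$. Apply to it the nearest point map onto the orbit described in Remark~\ref{R:orbit}. This map is smooth and commutes with unitary maps. We obtain the projector onto an isotropic bundle close to $F$, and we use this bundle in place of $F$. Now $P_t$ is differentiable in $t$, and $\dot P:=\frac{d}{dt}P_t|_{t=0}$ is continuous and tangent to the orbit. Hence $\dot P=[B,P]$ for a unique continuous section $B$ with values in $\mathfrak m_P\subseteq\mathfrak u(E)$. With $u_t$ from \eqref{E:var} we get $P_t=u_tPu_t^{-1}$. Thus $A+B$ leaves $F$ invariant.

{\em Step 2: the determinant.} Write $\tr_{\Cbb}B=ir\,b$ with a real function $b$, and let $\bar b$ be its mean value over $\Tbb^d$. For $\ell\in\Zbb^d$, the perturbation $B+2\pi i\,(\ell\cdot\alpha)$ preserves the bundle $e^{2\pi i\ell\cdot\om}F$, and it changes $\bar b$ to $\bar b+2\pi\,\ell\cdot\alpha$. Given $\delta>0$, we may therefore assume that $|\bar b|<\delta$. Put $\theta_t(\om):=\int_0^tb(\om_s)\,ds$. By unique ergodicity, $|\theta_\tau|\leq\delta\tau$ on $\Tbb^d$ for all large $\tau$.

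{\em Step 3: a small perturbation with the same return matrix.} Let $\nu:=\nu(d-1,r)$. Choose a cross-section $\Sigma$ whose return time satisfies $|\theta_\tau|\leq\delta\tau$ and $\nu\leq\delta\tau$. By Liouville's formula, $e^{-i\theta_t(\sigma)}u_t(\sigma)\in\SU(E_\sigma)$ for $0\leq t\leq\tau$. Proposition~\ref{P:length} gives sections $\xi_k$ over $\Sigma$ with
\[
 u_\tau=e^{i\theta_\tau}e^{\xi_\nu}\cdots e^{\xi_1}\quad\text{on }E|_\Sigma,\qquad\|\xi_k\|\leq2.
\]
For $\sigma\in\Sigma$ and $0\leq t\leq\tau$ define
\[
 \eta(\sigma_t):=\frac{\nu}{\tau}\sum_{k=1}^{\nu}\chi\Big(\frac{\nu t}{\tau}-k+1\Big)\,
 U(t,\sigma)\Big(\xi_k(\sigma)+\frac{i\theta_\tau(\sigma)}{\nu}\Big)U(t,\sigma)^{-1}.
\]
This is a continuous section of $\mathfrak u(E)$ over $\Tbb^d$. At most one term of the sum is nonzero, so $\|\eta\|\leq4\nu/\tau+2\delta\leq6\delta$ in the invariant metric. By \eqref{E:var}, the systems $A+\eta$ and $A+B$ have the same return matrix. The conjugacy \eqref{E:conj} from $A+B$ to $A+\eta$ is unitary on $E$, and it carries $F$ to a bundle invariant under $A+\eta$.
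\end{proof}

\begin{Remark}
If $F$ is Lagrangian, then $t\mapsto U(t,\sigma)^{-1}F_{\sigma_t}$ is a Lagrangian path in $E_\sigma$. The total change of its Lidskii angles on $[0,\tau]$ is $\pm2r\theta_\tau$. By \cite[Theorem~3.8]{ESS}, its oscillation number is $\pm r\theta_\tau/\pi$ up to an error of at most $r$. Step~3 thus replaces a whole family of Lagrangian paths by paths whose lengths are controlled by their oscillation numbers. Step~2 makes these numbers small compared with $\tau$.
\end{Remark}

\begin{Theorem}[Perturbation theorem]\label{T:perturb}
Assume that $A$ is subexponential on $E$, and let $F\subseteq E$ be an isotropic subbundle. Then there are arbitrarily small sections $B$ of $\mathfrak{sp}(E)$ for which $A+B$ has an invariant splitting $E=F^-\oplus E^0\oplus F^+$ with the following properties.
\begin{itemize}
\item[(i)] The bundle $F^-$ is the image of $F$ under a symplectic automorphism of $E$, and $\rank F^+=\rank F^-$.
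\item[(ii)] In a suitable continuous metric and for some $\kappa>0$, the solutions in $F^-$, $E^0$, $F^+$ have the norms $e^{-\kappa t}|y(0)|$, $|y(0)|$, $e^{\kappa t}|y(0)|$, respectively.
\end{itemize}
\end{Theorem}
\begin{proof}
Apply Lemma~\ref{L:metric}. With the resulting metric fixed, apply Lemma~\ref{L:steer}. We obtain a system $A_1$, as close to $A$ as we wish, which is unitary on $E$ and leaves $F^-:=gF$ invariant. It also leaves invariant $F^+:=iF^-$ and the orthogonal complement $E^0$ of $F^-\oplus F^+$ in $E$. Let $C$ be the section of $\mathfrak{sp}(E)$ which equals $-I$, $0$, $I$ on $F^-$, $E^0$, $F^+$. It commutes with the flow of $A_1$, so $\Phi_{A_1+\kappa C}(t,\om)=\Phi_{A_1}(t,\om)\,e^{\kappa tC(\om)}$. It remains to take $\kappa>0$ small.
\end{proof}

\section{Density theorems for Hamiltonian systems}\label{S:Density}
We first show that a nonextendable bundle is the only possible reason for the failure of density. Then we determine when such bundles exist.

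\begin{Theorem}[Generic alternative]\label{T:alternative}
The disjoint union $\cD\cup\cO$ is open and dense in $\cA$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{L:open} it is enough to approximate a system $A$ with the splitting of Proposition~\ref{P:BV}. Letting $t\to+\infty$ in the constant symplectic product of two solutions, we see that $E^s$ is symplectically orthogonal to $E^s\oplus E^c$. Similarly, $E^u$ is orthogonal to $E^u\oplus E^c$. Hence $E^c$ is a symplectic bundle with the symplectic complement $E^s\oplus E^u$. Also $\rank E^s=\rank E^u$, and the symplectic orthogonal of $E^s$ is $E^s\oplus E^c$. If $E^c=0$, then $A\in\cD$, so we assume that $E^c\neq0$.

For small $\gamma>0$ the function $A+\gamma I$ has an exponential dichotomy with the stable bundle $E^s$. If $E^s$ is not extendable, then $A\in\cO$. Otherwise let $\cS\supseteq E^s$ be a Lagrangian subbundle. Then $\cS\subseteq E^s\oplus E^c$, so that $\cS=E^s\oplus F$ with a Lagrangian subbundle $F$ of $E^c$. Apply Theorem~\ref{T:perturb} to $E:=E^c$ and $F$. In this case $E^0=0$. The perturbed systems therefore have an exponential dichotomy with the bundles $E^s\oplus F^-$ and $E^u\oplus F^+$.
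\end{proof}

Identify $\Rbb^{2n}$ with $\Cbb^n$ by means of $\cJ$. For an isotropic subbundle $F$ we have $F\oplus iF\cong F\otimes\Cbb$. Let $F^\perp$ be the Hermitian complement of $F\oplus iF$. Then $F$ is extendable if and only if $F^\perp$ has a Lagrangian subbundle. Isomorphic Hermitian bundles are isometric, so
\begin{equation}\label{E:real}
 F\text{ is extendable}\quad\Longleftrightarrow\quad F^\perp\cong R\otimes\Cbb\ \text{ for a real bundle }R.
\end{equation}
We use the standard properties of characteristic classes \cite{MS}. The cohomology of $\Tbb^d$, over $\Zbb$ or $\Zbb_2$, is the exterior algebra on classes $x_1,\dots,x_d$ of degree one. In particular, it has no integral torsion. Over $\Zbb_2$ each $x_k$ has square zero, so by the Cartan formula all Steenrod squares $\Sq^j$ with $j>0$ vanish on $\Tbb^d$.

\begin{Lemma}\label{L:extend}
If $n\leq2$ or $d\leq4$, then every isotropic subbundle $F$ is extendable.
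\end{Lemma}
\begin{proof}
Let $r$ be the complex rank of $F^\perp$. The class $c_1(F\otimes\Cbb)$ is $2$-torsion and hence zero. Since $(F\otimes\Cbb)\oplus F^\perp$ is trivial, we get
\[
 c_1(F^\perp)=0,\qquad c_2(F^\perp)=-c_2(F\otimes\Cbb).
\]
If $r\leq1$ or $r=n$, then $F^\perp$ is trivial and \eqref{E:real} applies. This settles the case $n\leq2$.

Let $d\leq4$ and $r\geq2$. The structure group of $F^\perp$ reduces to $\SU(r)$. Over a complex of dimension at most four, such bundles are classified by $c_2$. For $d\leq3$ the bundle is therefore trivial. For $d=4$, the reduction of $c_2(F\otimes\Cbb)$ modulo $2$ is $w_4(F\oplus F)=w_2(F)^2=0$. Thus $c_2(F^\perp)=2k\,x_1x_2x_3x_4$ with $k\in\Zbb$. Let $L$ be the complex line bundle with $c_1(L)=x_1x_2-k\,x_3x_4$. Then $c_2(L\oplus\bar L)=-c_1(L)^2=c_2(F^\perp)$. Hence $F^\perp\cong L\oplus\bar L\oplus\Cbb^{r-2}$, which is the complexification of $L_{\Rbb}\oplus\Rbb^{r-2}$.
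\end{proof}

\begin{Lemma}\label{L:nonextend}
If $n\geq3$ and $d\geq5$, then there is an isotropic subbundle which is not extendable.
\end{Lemma}
\begin{proof}
Let $f:\Tbb^5\to S^5\subseteq\Cbb^3$ be a map of degree one, and put
\[
 F_\om:=\Rbb f(\om^1,\dots,\om^5)\oplus\Rbb^{n-3}\subseteq\Cbb^3\oplus\Cbb^{n-3}.
\]
Suppose that $F$ is extendable. Restricting to $\Tbb^5$ and using \eqref{E:real}, we find a real plane bundle $R$ over $\Tbb^5$ such that $R\otimes\Cbb\cong f^\perp$, the Hermitian complement of $f$ in $\Cbb^3$. The bundle $f^\perp\oplus\Cbb$ is trivial, so $c_2(R\otimes\Cbb)=0$. We claim that $R\otimes\Cbb$ is trivial.

Assume first that $R$ is orientable, with Euler class $e$. Then $R\otimes\Cbb\cong L\oplus\bar L$, where $c_1(L)=e$, and so $e^2=0$. By the normal form of integral alternating forms, $e=a\,x_1x_2+b\,x_3x_4$ in suitable coordinates on $\Tbb^5$. The equation $e^2=0$ gives $ab=0$. Hence $L$ is pulled back from a two-dimensional torus. There the $\SU(2)$-bundle $L\oplus\bar L$ is trivial.

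Assume next that $R$ is not orientable. In suitable coordinates $w_1(R)=x_5$. Then $R$ is obtained from $R_0\times[0,1]$, with an orientable plane bundle $R_0$ over $\Tbb^4$, by gluing the ends with an orientation reversing isometry of $R_0$. The Euler class of $R_0$ thus equals its own negative. So it vanishes, and $R_0$ is trivial. The gluing is then a map of $\Tbb^4$ into the circle $\mathrm O(2)\setminus\mathrm{SO}(2)$. This circle lies in $\{u\in\mathrm U(2):\det u=-1\}\cong S^3$, where it is contractible. Hence the gluing map is null-homotopic in $\mathrm U(2)$, and the claim follows.

Since $f^\perp$ is trivial, $f$ is the first column of a map $g:\Tbb^5\to\SU(3)$. The generator of $H^5(S^5;\Zbb_2)$ pulls back under the first column map to $\Sq^2z$, where $z$ generates $H^3(\SU(3);\Zbb_2)$, see \cite[Chapter~IV]{SE}. Its pullback under $f$ is therefore $\Sq^2(g^*z)=0$. Thus $f$ has even degree, which is a contradiction.
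\end{proof}

We can now prove the statement \eqref{E:main}.

\begin{Theorem}[Density of exponential dichotomy]\label{T:density}
Let $d\geq2$, and let $\alpha\in\Rbb^d$ have rationally independent components.
\begin{itemize}
\item[(i)] If $n\leq2$ or $d\leq4$, then $\cD$ is open and dense in $\cA$.
\item[(ii)] If $n\geq3$ and $d\geq5$, then $\cD$ is not dense. Moreover, every $A\in\cA$ which is subexponential on $\Tbb^d\times\Rbb^{2n}$ lies in the closure of the open set $\cO$.
\end{itemize}
\end{Theorem}
\begin{proof}
In case (i) the set $\cO$ is empty by Lemma~\ref{L:extend}, and Theorem~\ref{T:alternative} applies. In case (ii) we use Theorem~\ref{T:perturb} with $E:=\Tbb^d\times\Rbb^{2n}$ and with the bundle $F$ from Lemma~\ref{L:nonextend}. The function $A+B+\frac{\kappa}{2}I$ has an exponential dichotomy with the stable bundle $F^-$, which is not extendable. Hence $A+B\in\cO$. The choice $A=0$ shows that $\cO$ is not empty, and $\cO\cap\cD=\emptyset$ by Lemma~\ref{L:open}.
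\end{proof}

\begin{Corollary}\label{C:rotation}
The coefficients $\cH$ near which the rotation number is constant form a dense set if and only if $n\leq2$ or $d\leq4$. Otherwise there is a nonempty open set of $\cH$ for which $\la\mapsto\rho(\cH+\la I)$ is strictly increasing near $\la=0$.
\end{Corollary}
\begin{proof}
If $\cJ\cH\in\cD$, then $\rho(\cH-\eps I)=\rho(\cH+\eps I)$ for small $\eps>0$ by Proposition~\ref{P:rotation}. By monotonicity, $\rho$ is constant on the ball of radius $\eps$ about $\cH$. If $\cJ\cH\in\cO$, then $\cJ(\cH+\la I)\notin\cD$ for all small $|\la|$, so $\rho(\cH+\la I)$ is strictly increasing there. The result now follows from Theorem~\ref{T:density}.
\end{proof}

Let $m\geq1$ and $T\sigma:=\sigma+\beta$ on $\Tbb^m$, where the components of $(\beta,1)$ are rationally independent. Consider the symplectic difference systems
\begin{equation}\label{E:SDS}
 y_{j+1}=M(T^j\sigma)\,y_j,\quad j\in\Zbb,\qquad M\in C(\Tbb^m,\Sp(2n)).
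\end{equation}
Exponential dichotomy is defined for them by \eqref{E:ED} with integer times. Their conjugacies are the maps $M(\sigma)\mapsto g(T\sigma)M(\sigma)g(\sigma)^{-1}$.

\begin{Corollary}\label{C:discrete}
Among the functions $M$ homotopic to a constant, those for which \eqref{E:SDS} has an exponential dichotomy are dense if and only if $n\leq2$ or $m\leq3$. If $n\geq3$ and $m\geq4$, then every such $M$ with uniformly bounded fundamental matrices is a limit of functions which have a whole neighborhood without an exponential dichotomy.
\end{Corollary}
\begin{proof}
Take $d:=m+1$, $\alpha:=(\beta,1)$, and $\Sigma:=\Tbb^m\times\{0\}$, so that $\tau=1$. Every return matrix is homotopic to $I$. Conversely, a function $M$ homotopic to a constant is a finite product $e^{\xi_\nu}\cdots e^{\xi_1}$ with $\xi_k\in C(\Tbb^m,\fg)$. It is then the return matrix of $A(\sigma_t):=\nu\sum_k\chi(\nu t-k+1)\,\xi_k(\sigma)$. A system has an exponential dichotomy, or bounded fundamental matrices, exactly when its return matrix does. It remains to combine Theorem~\ref{T:density} with Lemma~\ref{L:return}.
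\end{proof}

\section{Spectral theorems for Schr\"odinger operators}\label{S:Spectrum}
In this section only the potential may be perturbed. Let $\Sym_n$ be the space of real symmetric $n\times n$ matrices, and let $V\in C(\Tbb^d,\Sym_n)$. The equation $L_{V,\om}y=\la y$ for the operator \eqref{E:L} is the Hamiltonian system
\[
 A_{V,\la}:=\mmatrix{0&I\\V-\la I&0}\in\cA.
\]
By minimality, the spectrum $\spec(V)$ of $L_{V,\om}$ does not depend on $\om$. Johnson's theorem \cite{J86}, \cite[Chapter~3]{JONNF} states that for real $\la$
\begin{equation}\label{E:Johnson}
 \la\notin\spec(V)\quad\Longleftrightarrow\quad A_{V,\la}\in\cD.
\end{equation}
Indeed, a dichotomy gives a bounded Green operator. Without a dichotomy there is a nonzero bounded solution for some $\om$ by \cite{SS}, and its truncations form a Weyl sequence.

The spectrum has no isolated points. An isolated point would be an eigenvalue of finite multiplicity. But the translates of an eigenfunction by times $t_k\to\infty$ with $t_k\alpha\to0$ in $\Tbb^d$ form a singular Weyl sequence. Hence $\spec(V)$ is a Cantor set, that is, closed, nowhere dense, and without isolated points, as soon as it has empty interior. All these statements hold for the difference operators below, with the same proofs.

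We call $V$ {\em simple\/} if $V(\om)$ has $n$ distinct eigenvalues for some $\om$. The simple potentials form an open and dense set.

\begin{Lemma}[Perturbation by potentials]\label{L:potential}
Let $V$ be simple, $\la\in\Rbb$, and $\eps>0$. Every $A\in\cA$ sufficiently close to $A_{V,\la}$ is conjugate to $A_{\tilde V,\la}$ for some $\tilde V$ with $\|\tilde V-V\|<\eps$.
\end{Lemma}
\begin{proof}
By minimality we can choose a cross-section with so large a return time $\tau$ that every segment $\{\sigma_t:0<t<\tau\}$ meets the open set on which $V$ has distinct eigenvalues. Write $\Phi$ for the fundamental matrix of $A_{V,\la}$, and define $\Lambda(t,\sigma):\Sym_n\to\fg$ by
\[
 \Lambda(t,\sigma)S:=\Phi(t,\sigma)^{-1}\mmatrix{0&0\\S&0}\Phi(t,\sigma).
\]
We claim that for each $\sigma$ the ranges of $\Lambda(t,\sigma)$, $0<t<\tau$, span $\fg$. Let $X\in\fg$ annihilate these ranges with respect to the trace form, which is nondegenerate on $\fg$. Write
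\[
 \Phi X\Phi^{-1}=\mmatrix{b&a\\c&-b^T},\qquad a=a^T,\quad c=c^T.
\]
Then $a\equiv0$ on $(0,\tau)$. With $W:=V(\sigma_t)-\la I$, differentiation gives
\[
 a'=-b-b^T,\qquad b'=c-aW,\qquad c'=Wb+b^TW.
\]
Thus $b$ is skew-symmetric, and $b'=c$ is both skew-symmetric and symmetric. Hence $c\equiv0$, and $b$ is a constant matrix which commutes with every $V(\sigma_t)$. A real matrix commuting with a symmetric matrix with distinct eigenvalues is symmetric. So $b=0$ and $X=0$, as claimed.

It follows that $\Gamma(\sigma):=\int_0^\tau\chi(t/\tau)\,\Lambda\Lambda^*\,dt$ is invertible, where the adjoint refers to the Frobenius products. For $X\in\fg$, add the term $\chi(t/\tau)\Lambda(t,\sigma)^*X$ to the potential on the segment starting at $\sigma$. Let $M_X(\sigma)$ be the resulting transfer matrix over this segment. By \eqref{E:var}, the derivative of $X\mapsto M_0(\sigma)^{-1}M_X(\sigma)$ at $X=0$ is $\Gamma(\sigma)$.

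We apply the inverse function theorem with the parameter $\sigma$ in the compact set $\Sigma$. If $A$ is close to $A_{V,\la}$, we obtain a small continuous function $X(\sigma)$ with $M_{X(\sigma)}(\sigma)=M_A(\sigma)$. This function defines a potential $\tilde V$ close to $V$. The systems $A$ and $A_{\tilde V,\la}$ are conjugate by Lemma~\ref{L:return}.
\end{proof}

\begin{Lemma}[Bounded solutions at high energy]\label{L:WKB}
Let $V_0$ be smooth. For all large $\la$ there is a potential $V$ with $\|V-V_0\|=O(1/\la)$ such that the fundamental matrix of $A_{V,\la}$ is bounded on $\Rbb\times\Tbb^d$.
\end{Lemma}
\begin{proof}
Primes denote derivatives in the direction $\alpha$. Put $P:=(\la I-V_0)^{1/2}$, and let $X$ be the symmetric solution of $XP+PX=-P'$. Since $\la^{-1/2}P=I+O(1/\la)$ in $C^2$, we have $X=O(1/\la)$ in $C^1$. Define $V:=V_0+X'+X^2$ and $Z:=X+iP$. Then
\[
 Z'+Z^2=V-\la I.
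\]
Hence the solution of $Y'=Z(\om_t)Y$, $Y(0)=I$, satisfies $Y''=(V-\la I)Y$. Moreover,
\[
 (Y^*PY)'=Y^*(P'+XP+PX)Y=0.
\]
So $Y$ and $Y'=ZY$ are bounded, uniformly in $\om$. The same is true for $\bar Y$. The initial values of these solutions form the matrix $\left(\begin{smallmatrix}I&I\\Z&\bar Z\end{smallmatrix}\right)$, whose determinant $\det(-2iP)$ vanishes nowhere on $\Tbb^d$. This proves the lemma.
\end{proof}

\begin{Theorem}[Cantor spectrum or intervals]\label{T:spectrum}
Let $d\geq2$, and let $\alpha\in\Rbb^d$ have rationally independent components.
\begin{itemize}
\item[(i)] If $n\leq2$ or $d\leq4$, then $\spec(V)$ is a Cantor set for all $V$ in a dense $G_\delta$ subset of $C(\Tbb^d,\Sym_n)$.
\item[(ii)] If $n\geq3$ and $d\geq5$, then for each $\la_0\in\Rbb$ there is an open and dense set of potentials $V$ with the following property. Some open interval in $(\la_0,\infty)$ is contained in $\spec(\tilde V)$ for all $\tilde V$ sufficiently close to $V$.
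\end{itemize}
\end{Theorem}
\begin{proof}
(i) Fix $\la$. The set $\{V:A_{V,\la}\in\cD\}$ is open. By Theorem~\ref{T:density}(i) and Lemmas~\ref{L:potential} and~\ref{L:open}, its closure contains all simple potentials, so it is dense. If $V$ belongs to these sets for all rational $\la$, then $\spec(V)$ contains no rational number by \eqref{E:Johnson}. It is therefore a Cantor set.

(ii) Let $\mathcal U$ be the set of all $V$ such that $A_{V,\la}\in\cO$ for some $\la>\la_0$. Since $\cO$ is open and disjoint from $\cD$, the set $\mathcal U$ is open, and its elements have the stated property by \eqref{E:Johnson}. To prove density, take a smooth simple potential $V_0$. Lemma~\ref{L:WKB} gives $\la>\la_0$ and a simple potential $V$, as close to $V_0$ as we wish, for which $A_{V,\la}$ has a bounded fundamental matrix. By Theorem~\ref{T:density}(ii), $A_{V,\la}$ is a limit of obstructed systems. By Lemmas~\ref{L:potential} and~\ref{L:open}, $V$ is then a limit of elements of $\mathcal U$.
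\end{proof}

\begin{Remark}
The proof of part (i), with Theorem~\ref{T:alternative} in place of Theorem~\ref{T:density}(i), applies for all $n$ and $d$. It shows that for generic $V$ the energies $\la$ with $A_{V,\la}\in\cO$ form an open and dense subset of the interior of $\spec(V)$. Thus, generically, the obstruction accounts for all intervals in the spectrum.
\end{Remark}

Finally, we consider Schr\"odinger operators on a strip. With $T$ as in \eqref{E:SDS} and $V\in C(\Tbb^m,\Sym_n)$, these are the operators
\begin{equation}\label{E:strip}
 (y_j)\mapsto\big(y_{j+1}+y_{j-1}+V(T^j\sigma)\,y_j\big)\quad\text{in }\ell^2(\Zbb,\Cbb^n).
\end{equation}
Their eigenvalue equation is system \eqref{E:SDS} with the coefficient
\[
 M^W:=\mmatrix{W&-I\\I&0},\qquad W:=\la I-V,
\]
which is homotopic to a constant.

\begin{Lemma}\label{L:strip}
Assume that for some $\sigma_*$ the eigenvalues $w_1,\dots,w_n$ of $W(\sigma_*)$ have distinct nonzero squares, and let $\eps>0$. Then every $M$ sufficiently close to $M^W$ is conjugate to $M^{W+S}$ for some $S\in C(\Tbb^m,\Sym_n)$ with $\|S\|<\eps$.
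\end{Lemma}
\begin{proof}
For small $S\in C(\Tbb^m,\Sym_n)$ and $\xi\in C(\Tbb^m,\fg)$ consider the $C^1$ map
\[
 (S,\xi)\mapsto\log\big[e^{-\xi\circ T}M^{W+S}e^{\xi}(M^W)^{-1}\big]\in C(\Tbb^m,\fg).
\]
By the Lyusternik--Graves theorem it suffices to show that its derivative at zero is onto. This derivative is $(S,\xi)\mapsto N_S+(\mathcal T-1)(\xi\circ T)$, where
\[
 N_S:=\mmatrix{0&S\\0&0},\qquad(\mathcal T\zeta)(\sigma):=M^W(\sigma)\,\zeta(T^{-1}\sigma)\,M^W(\sigma)^{-1}.
\]
Its range contains $\mathcal T^jN_S$ for all $j\geq0$ and all $S$. Put $W_j:=W(T^{-j}\sigma)$, $\Psi_0:=I$, and $\Psi_{j+1}:=\Psi_jM^{W_j}$. It is enough to find $p$ such that, for every $\sigma$, the matrices $\Psi_jN_S\Psi_j^{-1}$ with $0\leq j\leq p$ and $S\in\Sym_n$ span $\fg$. Indeed, a surjective map of vector bundles has a continuous right inverse, so every element of $C(\Tbb^m,\fg)$ then has the form $\sum_{j\leq p}\mathcal T^jN_{S_j}$.

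Let $X\in\fg$ annihilate these matrices with respect to the trace form, and write
\[
 \Psi_j^{-1}X\Psi_j=\mmatrix{b_j&a_j\\c_j&-b_j^T}.
\]
Then $c_j=0$ for $0\leq j\leq p$. For $0\leq j<p$, multiplication of the matrices gives
\[
 a_{j+1}=0,\qquad b_{j+1}=-b_j^T,\qquad 0=c_{j+1}=-(a_j+b_jW_j+W_jb_j^T).
\]
For $b:=b_1$ and $1\leq j<p$ we obtain
\begin{equation}\label{E:b}
 bW_j+W_jb^T=0\quad(j\text{ odd}),\qquad b^TW_j+W_jb=0\quad(j\text{ even}).
\end{equation}
If both matrices $W_j$ are replaced by $W(\sigma_*)$, then in its eigenbasis these equations read $w_lb_{kl}+w_kb_{lk}=0$ and $w_kb_{kl}+w_lb_{lk}=0$. They force $b=0$, and this remains true for any two matrices close to $W(\sigma_*)$. The translation $T^2$ is minimal. So for large $p$ and every $\sigma$ there are an odd and an even index $j\in[1,p)$ with $W_j$ close to $W(\sigma_*)$. Then \eqref{E:b} gives $b_1=0$. Since also $a_1=c_1=0$, we have $X=0$.
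\end{proof}

\begin{Theorem}[Operators on a strip]\label{T:strip}
If $n\leq2$ or $m\leq3$, then the spectrum of \eqref{E:strip} is a Cantor set for all $V$ in a dense $G_\delta$ subset of $C(\Tbb^m,\Sym_n)$. If $n\geq3$ and $m\geq4$, then every neighborhood of $V=0$ contains a nonempty open set of potentials whose spectra contain a common interval.
\end{Theorem}
\begin{proof}
For fixed $\la$, the assumption of Lemma~\ref{L:strip} holds for a dense set of potentials. The first statement follows from this lemma and Corollary~\ref{C:discrete}, as in the proof of Theorem~\ref{T:spectrum}(i).

For the second statement take $\la=1$ and a small constant diagonal matrix $V$ with distinct entries. Then $W$ has distinct eigenvalues in $(0,2)$. Hence Lemma~\ref{L:strip} applies, and the powers of $M^W$ are bounded. By Corollary~\ref{C:discrete}, $M^W$ is a limit of functions which have a neighborhood without an exponential dichotomy. This property is invariant under conjugacy. By Lemma~\ref{L:strip} it holds for $M^{W+S}$ with some arbitrarily small $S$. All energies near $1$ therefore belong to the spectrum for all potentials near $V-S$.
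\end{proof}

\section{Conclusions}\label{S:Conclude}
We have reduced the density of exponential dichotomy for quasi-periodic linear Hamiltonian systems to one topological question, namely whether every isotropic bundle over the torus lies in a Lagrangian bundle (Theorem~\ref{T:alternative}). Its solution gives the threshold \eqref{E:main} for Hamiltonian systems, for the rotation number, and for the generic spectrum of Schr\"odinger operators (Theorems~\ref{T:density} and~\ref{T:spectrum}, Corollary~\ref{C:rotation}). No arithmetic condition on the frequencies enters. The mean oscillation number is never an obstacle to density, because its admissible values are dense. The actual obstacle is unstable: the central bundle is always the complexification of a real bundle after a trivial summand is added, but it need not be one itself.

Two questions remain. First, our density statements concern continuous coefficients, and the method does not give them in smoother classes. The open sets without a dichotomy, on the other hand, contain trigonometric polynomials, so the failure of density holds in the smooth and analytic classes as well. Second, our perturbations may change the rotation number slightly. For $n=1$ a dichotomy can be created with the rotation number kept fixed whenever gap labelling permits it \cite{ABD12}. We have not proved an analogue of this for $n\geq2$. By Theorem~\ref{T:density}(ii), no such analogue can hold when $n\geq3$ and $d\geq5$.

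\end{document}
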